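# A Chern Class Proof of the Non-Constant Bloch-Ogus Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\mathcal U$ be the semi-local scheme of finitely many points on a smooth quasi-projective variety over a field $k$. Panin and Zainoulline showed that the Cousin complex of $\mathcal U$ is exact for étale cohomology with coefficients in any bounded complex of locally constant constructible sheaves of $\mathbb Z/n\mathbb Z$-modules, where $n$ is invertible in $k$. We give a short proof of their theorem. After one Noether normalization, it reduces to the triviality of a line bundle on a semi-local scheme. Finite and infinite fields are treated by the same argument.

## 1 Introduction

This note concerns the Gersten-type resolution for étale cohomology with coefficients that are not defined over the ground field.

For the coefficients $\mu_n^{\otimes i}$ the resolution is due to S. Bloch and A. Ogus ([2], 4.2), who adapted the method of D. Quillen ([12], §7). O. Gabber [6] extended it to torsion sheaves pulled back from the ground field. J.-L. Colliot-Thélène, R. Hoobler and B. Kahn [3] axiomatized his proof and also treated non-constant coefficients in dimension one. The non-constant case in every dimension was settled by I. Panin and K. Zainoulline ([11], 1.1). We reprove their result.

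**1.1. Theorem.** *Let $k$ be a field and $n$ a positive integer invertible in $k$. Let $\mathcal U=\operatorname{Spec}\mathcal O_{X,x}$, where $x$ is a finite set of points of a smooth quasi-projective $k$-variety $X$. Then for every bounded complex $\mathcal C$ of locally constant constructible sheaves of $\mathbb Z/n\mathbb Z$-modules on $X_{et}$ and every $q$, the augmented $E_1$-complex of the coniveau spectral sequence*

$$0\to H^q(\mathcal U,\mathcal C)\to\coprod_{u\in\mathcal U^{(0)}}H^q_u(\mathcal U,\mathcal C)\to\coprod_{u\in\mathcal U^{(1)}}H^{q+1}_u(\mathcal U,\mathcal C)\to\cdots$$

*is exact. Here $\mathcal U^{(m)}$ is the set of points of codimension $m$.*

**1.2. Remark.** In ([11], 1.1) the field is infinite, and finite fields require a further transfer argument ([11], 1.5). The applications ([11], 1.2 and 1.3), including the one to smooth proper $\mathcal U$-schemes, use only the statement of the theorem. Their deduction is unchanged.

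As in [11], one passes to a relative curve $p:\mathcal X\to\mathcal U$ with a section $\delta$. One must then show that $\delta^*\alpha=0$ for each class $\alpha$ supported on a subscheme $\mathcal Z$ finite over $\mathcal U$. In [11] this is done by presenting the curve a second time, as a finite cover of $\mathbb A^1\times\mathcal U$ with two prescribed fibres ([8], 10.1). The fibres are then compared by transfers and homotopy invariance.

We omit that whole step. The argument of section 3 amounts to the formula

$$\delta^*\alpha=p_*\big(c_1(\mathcal O(\delta(\mathcal U))|_{\mathcal Z})\cdot\alpha\big),$$

whose right side is zero because $\mathcal Z$ is semi-local. It takes place on the curve itself and uses only the class of a divisor, the projection formula and the trace of a curve. The remaining geometry is proved in section 4. There a single $\operatorname{Isom}$ scheme replaces the functors with finite monodromy of ([11], sections 5 and 7).

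Several of the ideas are borrowed. The base change along a projection to $\mathbb A^{d-1}$ is Quillen's, and Lemma 4.2 is a version of his lemma ([12], §7, 5.12), proved here by a variant of Nagata's substitution of high powers. The use of a locally principal divisor to kill a class also goes back to Quillen and, in Borel-Moore homology, to Bloch and Ogus ([2], §5). Cycle classes are used in a related way by S. Schreieder [13]. The étale coefficients in [2] and [13] come from the ground field, as do the cohomology theories in Panin's moving lemma [9]. Identifying two pull-backs of the coefficients on a finite étale cover is the idea of [11], where the cover is credited to H. Esnault. Schemes of isomorphisms play the same role for group schemes in [10]. Our contribution is the direct proof of Lemma 3.2 for an arbitrary bounded complex on $\mathcal U$, and the resulting short route to Theorem 1.1.

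## 2 Definitions and Notations

**2.1. Notation.** Schemes are Noetherian and separated over $k$, and varieties are integral. Put $\Lambda=\mathbb Z/n\mathbb Z$ and $\Lambda(1)=\mu_n$. We work in derived categories of étale sheaves of $\Lambda$-modules, and tensor products are derived.

For a closed embedding $i:Z\to Y$ put $\Lambda_Z=i_*\Lambda$. Then $M\otimes\Lambda_Z=i_*i^*M$, naturally in $M$, and

$$H^q_Z(Y,M)=\operatorname{Hom}(\Lambda_Z,M[q]).$$

Given $g:Y'\to Y$ and a closed subset $Z'\supset g^{-1}(Z)$, the pull-back $H^q_Z(Y,M)\to H^q_{Z'}(Y',g^*M)$ sends $\alpha$ to the composite

$$\Lambda_{Z'}\to\Lambda_{g^{-1}(Z)}=g^*\Lambda_Z\xrightarrow{g^*\alpha}g^*M[q].$$

**2.2. Standard Facts.** We use the following three facts.

(i) An effective Cartier divisor $D\subset Y$ has a class $\operatorname{cl}(D):\Lambda_D\to\Lambda(1)[2]$. It commutes with every pull-back under which $D$ remains a Cartier divisor. Its composite with $\Lambda\to\Lambda_D$ is $c_1(\mathcal O(D))$, where $c_1:\operatorname{Pic}Y\to H^2(Y,\Lambda(1))$ is the boundary map of the Kummer sequence ([4], 2.1).

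(ii) Let $p:Y\to S$ be affine of finite type. The functor $Rp_!$ commutes with base change, and it equals $p_*$ on sheaves whose support is finite over $S$. For bounded complexes there is a natural isomorphism $Rp_!(M)\otimes K\cong Rp_!(M\otimes p^*K)$ ([1], XVII, 5.1 and 5.2).

(iii) If moreover $p$ is flat with fibres of pure dimension one, there is a trace $\operatorname{Tr}:Rp_!\Lambda(1)[2]\to\Lambda$ which commutes with base change ([1], XVIII, 1.1 and 2.9). Over an algebraically closed field, it takes the class of a smooth closed point to $1$ ([4], 2.1).

## 3 The Specialization Lemma

**3.1. Definition.** A *pointed curve* over $\mathcal U$ is a flat affine morphism $p:\mathcal X\to\mathcal U$ of finite type with fibres of pure dimension one, together with a section $\delta$ along which $p$ is smooth.

**3.2. Lemma.** *Let $(p:\mathcal X\to\mathcal U,\delta)$ be a pointed curve over a semi-local affine scheme $\mathcal U$, and let $\mathcal Z\subset\mathcal X$ be a closed subscheme finite over $\mathcal U$. Then for every bounded complex $K$ on $\mathcal U$ the pull-back along $\delta$*

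$$H^q_{\mathcal Z}(\mathcal X,p^*K)\to H^q_{p(\mathcal Z)}(\mathcal U,K)$$

*is zero.*

*Proof.* After shifting $K$ we may take $q=0$, so that a class is a morphism $\alpha:\Lambda_{\mathcal Z}\to p^*K$. Since $p$ is a smooth curve along $\delta$, the subscheme $D=\delta(\mathcal U)$ is an effective Cartier divisor, and it remains one in every fibre. Put $c=\operatorname{cl}(D)$. Let $\rho:\Lambda\to\Lambda_D$ be the restriction map, and consider the commutative diagram

$$\begin{array}{ccccc}
\Lambda_{\mathcal Z}&\xrightarrow{\ \rho\otimes1\ }&\Lambda_D\otimes\Lambda_{\mathcal Z}&\xrightarrow{\ 1\otimes\alpha\ }&\Lambda_D\otimes p^*K\\
&&\downarrow{\scriptstyle c\otimes1}&&\downarrow{\scriptstyle c\otimes1}\\
&&\Lambda(1)[2]\otimes\Lambda_{\mathcal Z}&\xrightarrow{\ 1\otimes\alpha\ }&\Lambda(1)[2]\otimes p^*K.
\end{array}$$

We make two observations.

(a) *The composite $\Lambda_{\mathcal Z}\to\Lambda(1)[2]\otimes\Lambda_{\mathcal Z}$ is zero.* By 2.2.(i) it equals $c_1(\mathcal O(D))\otimes1$. By 2.1 this is the direct image under $\mathcal Z\hookrightarrow\mathcal X$ of the morphism $c_1(\mathcal O(D)|_{\mathcal Z})$. Being finite over $\mathcal U$, the scheme $\mathcal Z$ is affine and semi-local, so $\operatorname{Pic}\mathcal Z=0$.

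(b) *The right vertical arrow acquires a left inverse after applying $Rp_!$.* By the projection formula it becomes $Rp_!(c)\otimes\mathrm{id}_K$, so it suffices to see that

$$\Lambda=Rp_!\Lambda_D\xrightarrow{Rp_!(c)}Rp_!\Lambda(1)[2]\xrightarrow{\operatorname{Tr}}\Lambda$$

is the identity. This is a morphism of sheaves, so we may check it at geometric points of $\mathcal U$. There it is multiplication by the trace of the class of a smooth point, which is $1$ by 2.2.(iii).

By (a) and (b), the functor $Rp_!$ takes the composite of the top row to zero. Since $\Lambda_D\otimes M=\delta_*\delta^*M$ and $p\delta=\mathrm{id}$, this says that

$$p_*\Lambda_{\mathcal Z}\to\Lambda_{\delta^{-1}(\mathcal Z)}\xrightarrow{\delta^*\alpha}K$$

is zero, the first arrow being restriction. Precompose with the map $\Lambda_{p(\mathcal Z)}\to p_*\Lambda_{\mathcal Z}$ that sends $1$ to $1$. By 2.1 the result is the image of $\alpha$ in $H^0_{p(\mathcal Z)}(\mathcal U,K)$, which therefore vanishes. □

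## 4 The Effacement Theorem

**4.1. Theorem.** *In the setting of 1.1, assume that $X$ is affine, and let $Z\subset X$ be a closed subset of codimension at least $m\ge1$. Then there is a closed subset $Z'\subset\mathcal U$ of codimension at least $m-1$, containing $Z\cap\mathcal U$, such that*

$$H^q_Z(X,\mathcal C)\to H^q_{Z'}(\mathcal U,\mathcal C)$$

*is zero for all $q$.*

*Proof.* We may assume that $Z$ is non-empty. Let $d=\dim X$ and let $j:\mathcal U\to X$ be the canonical map. Lemma 4.2 below gives a flat morphism $\varphi:X\to S=\mathbb A^{d-1}$ with fibres of pure dimension one, which is smooth at $x$ and finite on $Z$. The projection $pr_1:\mathcal U\times_SX\to\mathcal U$, with its diagonal section $(\mathrm{id},j)$, is then a pointed curve.

Put $K=j^*\mathcal C$. On $\mathcal U\times_SX$ consider the sheaf of isomorphisms of complexes

$$\operatorname{Isom}(pr_2^*\mathcal C,\ pr_1^*K).$$

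Étale locally, both complexes are constant, with finitely many non-zero terms, all of them finite. So this is a locally constant sheaf of finite sets, and its formation commutes with pull-back. It is therefore represented by a finite étale scheme $\mathcal X\to\mathcal U\times_SX$.

Let $p:\mathcal X\to\mathcal U$ and $r:\mathcal X\to X$ be the projections, and let $\Phi:r^*\mathcal C\to p^*K$ be the universal isomorphism. The identity of $K$ lifts the diagonal section to a section $\delta$ of $p$ with $r\delta=j$ and $\delta^*\Phi=\mathrm{id}$. Thus $(p,\delta)$ is again a pointed curve.

The subscheme $\mathcal Z=r^{-1}(Z)$ is finite over $\mathcal U\times_SZ$, hence over $\mathcal U$. Put $Z'=p(\mathcal Z)$. Then

$$Z\cap\mathcal U=\delta^{-1}(\mathcal Z)\subset Z'\subset\varphi^{-1}(\varphi(Z))\cap\mathcal U.$$

Since $\dim\varphi^{-1}(\varphi(Z))\le\dim Z+1$, the codimension of $Z'$ is at least $m-1$. The map in the statement factors as

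$$H^q_Z(X,\mathcal C)\xrightarrow{r^*}H^q_{\mathcal Z}(\mathcal X,r^*\mathcal C)\xrightarrow{\Phi}H^q_{\mathcal Z}(\mathcal X,p^*K)\xrightarrow{\delta^*}H^q_{Z'}(\mathcal U,K),$$

and the last arrow is zero by Lemma 3.2. □

We now construct the projection used above.

**4.2. Lemma.** *Let $X=\operatorname{Spec}A$ be a smooth variety of dimension $d$ over any field $k$, let $x\subset X$ be a finite set, and let $Z\ne X$ be a non-empty closed subset. Then there is a flat morphism $\varphi:X\to\mathbb A^{d-1}$ with fibres of pure dimension one, which is smooth at $x$ and finite on $Z$.*

*Proof.* Smoothness is an open condition, so by specializing we may assume that the points of $x$ are closed. By Noether normalization ([5], 13.3), $A$ is finite over a subring $k[a_1,\dots,a_{d-1},f]$ with $f$ vanishing on $Z$. The residue fields at $x$ are finite over $k$. Replacing each $a_i$ by a suitable non-constant polynomial in $a_i$, we may therefore assume that the $a_i$ vanish at $x$.

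Choose $t_1,\dots,t_{d-1}\in A$ whose differentials are linearly independent at every point $y\in x$. This is possible by the Chinese remainder theorem, since the condition at $y$ depends only on the $t_i$ modulo $\mathfrak m_y^2$. For $N\ge2$ put

$$\varphi_i=a_i^N+t_i,\qquad\varphi=(\varphi_1,\dots,\varphi_{d-1}).$$

At the points of $x$ we have $d\varphi_i=dt_i$, so $\varphi$ is smooth there.

Let $e_1,\dots,e_s$ generate $A$ as a module over $k[a_1,\dots,a_{d-1},f]$. Write $t_ie_j=\sum_lP_{ijl}(a)e_l$, where the $P_{ijl}$ are polynomials with coefficients in $k[f]$. Take $N$ larger than all their total degrees. For any monomial $\mu$ in the $a_i$ we have

$$a_i^N\mu\,e_j=\varphi_i\,\mu\,e_j-\sum_l\mu\,P_{ijl}(a)\,e_l,$$

and the monomials in the $a_i$ on the right have smaller degree than $a_i^N\mu$. By induction on the degree, the finitely many elements $\mu e_j$ with all exponents of $\mu$ less than $N$ generate $A$ over $k[\varphi_1,\dots,\varphi_{d-1},f]$.

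So $(\varphi,f):X\to\mathbb A^d$ is finite. It is flat, being a finite morphism between regular varieties of the same dimension ([7], 23.1). Hence $\varphi$ is flat with fibres of pure dimension one. Finally, $Z$ maps into the hyperplane $\mathbb A^{d-1}\times\{0\}$, so $\varphi|_Z$ is finite. □

The passage from effacement to exactness is the usual one ([3], 2.1.2).

*Proof of Theorem 1.1.* Put $D^q_m=\varinjlim H^q_Z(\mathcal U,\mathcal C)$, where $Z$ runs over the closed subsets of $\mathcal U$ of codimension at least $m$. In particular $D^q_0=H^q(\mathcal U,\mathcal C)$. The coniveau exact couple ([3], 1.1) consists of the localization sequences

$$\cdots\to D^q_{m+1}\to D^q_m\to\coprod_{u\in\mathcal U^{(m)}}H^q_u(\mathcal U,\mathcal C)\to D^{q+1}_{m+1}\to\cdots$$

Since $X$ is quasi-projective, $\mathcal U$ is the limit of the affine open neighbourhoods $V$ of $x$. Let $Z\subset\mathcal U$ be closed of codimension at least $m\ge1$. Étale cohomology commutes with this limit, so any class in $H^q_Z(\mathcal U,\mathcal C)$ comes from $H^q_{\bar Z}(V,\mathcal C)$ for some $V$, where $\bar Z$ is the closure of $Z$ in $V$. By Theorem 4.1 applied to $V$, the class vanishes in $D^q_{m-1}$.

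Thus all the maps $D^q_m\to D^q_{m-1}$ with $m\ge1$ are zero, and we obtain short exact sequences

$$0\to D^{q+m}_m\to\coprod_{u\in\mathcal U^{(m)}}H^{q+m}_u(\mathcal U,\mathcal C)\to D^{q+m+1}_{m+1}\to0\qquad(m\ge0).$$

By the definition of the differential $d_1$, splicing them gives the complex of Theorem 1.1, which is therefore exact. □
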